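\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1.\ }}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\dv{\underline{\dim}\,}

\begin{document}

\title{Minimal mutation-cyclic quivers and symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subquivers of mutation-acyclic quivers are mutation-acyclic, so this class is determined by its minimal obstructions. We classify the minimal obstructions with at least seven vertices. Up to mutation there are exactly four: the quiver of the del Pezzo surface of degree five and the elliptic quivers $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$. In particular, a quiver is mutation-acyclic if and only if all subquivers with at most ten vertices in its mutation class are, and ten is optimal. The proof uses admissible quasi-Cartan companions. It also gives a converse to Seven's theorem on these companions, and it shows that a quiver is mutation-acyclic if it has a companion of hyperbolic signature which stays admissible under all mutations.
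\end{abstract}
\maketitle

\section{Introduction}

The best understood cluster algebras are those with an acyclic seed, and a basic problem is to describe the quivers that define them. Building on the work of Speyer and Thomas \cite{ST}, Seven \cite{S1} found an obstruction in terms of symmetric matrices. In this paper we use these matrices to show that every obstruction can be reduced to one with at most ten vertices, and we determine the largest ones.

We first fix the terminology. Quivers are finite, without loops or $2$-cycles, and $b_{ij}$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$. Put $[b]_+=\max(b,0)$. The \emph{mutation} $\mu_k$ reverses the arrows at $k$ and, for $i,j\ne k$, replaces $b_{ij}$ by
\[
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+ .
\]
A quiver is \emph{mutation-acyclic} if its mutation class contains an acyclic quiver, and \emph{mutation-cyclic} otherwise. Subquivers are always full. A \emph{cycle} is a subquiver whose underlying simple graph is a polygon; thus cycles have no chords.

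A \emph{quasi-Cartan companion} of a quiver $Q$ is a symmetric matrix $A=(a_{ij})$ with $a_{ii}=2$ and $|a_{ij}|=|b_{ij}|$ for $i\neq j$ \cite{BGZ}. An edge $\{i,j\}$ is \emph{positive} if $a_{ij}>0$. The companion is \emph{admissible} if the number of positive edges is odd on each oriented cycle and even on each non-oriented cycle. View $A$ as the Gram matrix of a basis $(\beta_i)$. A \emph{sign change} replaces some $\beta_i$ by $-\beta_i$. A \emph{mutation} at $k$ is the base change
\begin{equation}\label{eq:mut}
\beta_i\longmapsto \beta_i-a_{ik}\beta_k ,
\end{equation}
applied either to all $i$ with $i\to k$ or to all $i$ with $k\to i$. The two resulting Gram matrices differ by a sign change. They are companions of $\mu_k(Q)$ if the parity condition holds on the triangles through $k$ \cite{BGZ}, but they need not be admissible. We call $A$, and also $Q$, \emph{totally admissible} if $A$ is admissible and remains so under every sequence of mutations (compare \cite{FLST}). Our starting point is the following result.

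\begin{theorem}[{\cite[Theorems 1.2, 1.4 and Corollary 1.8]{S1}}]\label{th:seven}
A mutation-acyclic quiver has an admissible companion. This companion is unique up to sign changes, and it is totally admissible.
\end{theorem}

Subquivers of mutation-acyclic quivers are mutation-acyclic \cite[Corollary 5.3]{BMR}. This leads to the following notion.

\begin{definition}
A mutation-cyclic quiver $Q$ is \emph{minimal} if every proper subquiver of every quiver mutation-equivalent to $Q$ is mutation-acyclic.
\end{definition}

Thus a quiver is mutation-cyclic exactly when some member of its mutation class contains a minimal mutation-cyclic quiver. Four such quivers appear in our main result. Let $D$ be the quiver on the vertices $0,1,\dots,5,v$ with
\[
b_{i0}=1,\qquad b_{0v}=5,\qquad b_{vi}=2\qquad(1\le i\le5)
\]
and no other arrows. It comes from the three-block exceptional collection on the del Pezzo surface of degree five \cite{KN}. Next take a double arrow $i\rightrightarrows j$ and three paths with $p_1-1$, $p_2-1$, $p_3-1$ vertices, and attach one end $a$ of each path by arrows $j\to a\to i$. For $(p_1,p_2,p_3)=(3,3,3)$, $(2,4,4)$, $(2,3,6)$ this gives the elliptic quivers $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$, with $8$, $9$ and $10$ vertices.

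\begin{theorem}\label{th:main}
A quiver with at least seven vertices is minimal mutation-cyclic if and only if it is mutation-equivalent to $D$, $E_6^{(1,1)}$, $E_7^{(1,1)}$ or $E_8^{(1,1)}$.
\end{theorem}

\begin{corollary}\label{cor:ten}
A quiver $Q$ is mutation-acyclic if and only if, in every quiver mutation-equivalent to $Q$, every subquiver with at most ten vertices is mutation-acyclic. The number ten cannot be lowered.
\end{corollary}

No bound on the arrow multiplicities is assumed. The small minimal quivers behave differently: there are infinitely many classes already on three vertices \cite{BBH}. We do not classify those on four, five or six vertices.

Our method also gives a converse to Theorem~\ref{th:seven}.

\begin{theorem}\label{th:converse}
A quiver is mutation-acyclic if and only if it has a totally admissible companion which is the Gram matrix of linearly independent real roots of a symmetric Kac--Moody root system.
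\end{theorem}

In hyperbolic signature the condition on roots is automatic.

\begin{corollary}\label{cor:hyp}
A quiver on $n$ vertices with a totally admissible companion of signature $(n-1,1)$ is mutation-acyclic.
\end{corollary}

Let us compare these statements with earlier work. Finite type is detected by the two-vertex subquivers in a mutation class \cite{FZ}, and finite mutation type is detected by the ten-vertex subquivers of a single quiver \cite{FeST}. Corollary~\ref{cor:ten} is a result of this kind for acyclic type. As in \cite{FZ}, the whole mutation class is needed, because a long oriented cycle of double arrows is mutation-cyclic while all its proper subquivers are acyclic. Corollary~\ref{cor:hyp} continues the characterizations of the Dynkin classes by positive definite companions \cite{BGZ} and of the Euclidean classes by semidefinite companions of corank one \cite{S2}.

Mutation-acyclicity has been characterized on three vertices \cite{BBH}, shown to be decidable on four \cite{AHJL}, and determined for the minimal mutation-infinite quivers \cite{LM}. Neville \cite{N} strengthened the obstruction of Theorem~\ref{th:seven}. Descent by reflections was used in \cite{FT} for acyclic quivers with at least two arrows between any two vertices. We know of no earlier bound on the size of a minimal mutation-cyclic quiver.

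Section~\ref{sec:pre} collects facts on roots and representations, and describes how one basis vector behaves under mutations at the sinks and sources of an acyclic subquiver. The main results are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

Let $L$ be a lattice with an integral symmetric form $(\ ,\ )$. If $(\alpha,\alpha)=2$, put $s_\alpha x=x-(x,\alpha)\alpha$. A \emph{simple system} is a linearly independent set $P$ of such vectors with non-positive pairwise products. Its Gram matrix is a generalized Cartan matrix, so it has a Weyl group $W_P$ and a set $\Phi(P)\subset\ZZ P$ of real and imaginary roots. A connected simple system, like a connected acyclic quiver, is Dynkin, Euclidean or wild. In the Euclidean case $\delta$ denotes the null root. A nonzero $\gamma\in\NN P$ with connected support is \emph{fundamental} if $(\gamma,\alpha)\le0$ for all $\alpha\in P$.

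We use the following facts from \cite[Chapters 3--5]{K}. Root strings are unbroken. The imaginary roots are the roots with $(\gamma,\gamma)\le0$, and up to sign they are the $W_P$-conjugates of the fundamental vectors. If $\gamma$ is fundamental and $u\in W_P$, then $u\gamma-\gamma\in\NN P$. Every connected non-Dynkin subset of $P$ is the support of a fundamental vector.

We call $\beta\in L$ \emph{$P$-negative} if $(\beta,\alpha)>0$ for only finitely many positive real roots $\alpha$. By \cite[Proposition 3.12]{K}, this means that some $\beta^0\in W_P\beta$ has non-positive products with all elements of $P$. We call $\beta$ \emph{one-sided} (for $P$) if $\beta$ or $-\beta$ is $P$-negative. Both properties are $W_P$-invariant and pass to subsets of $P$. If $\beta$ is $P$-negative and $\gamma$ is fundamental, then
\begin{equation}\label{eq:neg}
(\beta,\gamma)\le(\beta^0,\gamma)\le0 .
\end{equation}
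Applying this with the support of $\gamma$ in place of $P$, we see that $(\beta,\gamma)=0$ only if $\beta$ is orthogonal to that support. If $P$ is Euclidean, every $\beta$ with $(\beta,\delta)\neq0$ is one-sided.

Let us call a triple of vectors $(\gamma,\alpha,\beta)$ \emph{forbidden} if $(\gamma,\alpha)\ne0$ and
\begin{equation}\label{eq:forb}
1\le\frac{(\gamma,\beta)}{(\gamma,\alpha)}\le(\alpha,\beta)-1 .
\end{equation}

\begin{proposition}\label{prop:roots}
Let $\Pi$ be a simple system, and let $\alpha,\beta\in\Phi(\Pi)$ be linearly independent real roots with $a=(\alpha,\beta)$.
\begin{enumerate}
\item[(i)] If a simple system $P$ consists of real roots of $\Pi$, then $\Phi(P)\subseteq\Phi(\Pi)$.
\item[(ii)] If $a\ge2$, the heights of $\beta,\ \alpha,\ a\alpha-\beta$ form a strictly monotone sequence.
\item[(iii)] If $\gamma\in\Phi(\Pi)$ is imaginary, then $(\gamma,\alpha,\beta)$ is not forbidden.
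\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is well known. Let $\gamma\in\Phi(P)$ be positive and not simple. Choose $p\in P$ with $\gamma-p\in\Phi(P)$, and let $\gamma'$ be the lowest root in the $p$-string through $\gamma$. By induction on the height, $\gamma'\in\Phi(\Pi)$. Since $\gamma$ lies between $\gamma'$ and $s_p\gamma'$, it also belongs to $\Phi(\Pi)$.

In (ii) and (iii) we may assume $a\ge2$. Define real roots $r_j$, $j\in\ZZ$, by $r_{-1}=\beta$, $r_0=\alpha$ and $r_{j-1}+r_{j+1}=ar_j$. Since $(r_j,r_{j+1})=a$, each difference $r_{j+1}-r_j$ is a root, and it is imaginary because its norm is $4-2a$. The reflection $s_{r_j}$ takes it to $r_j-r_{j-1}$, so all these differences have the same sign. This proves (ii). It also shows that infinitely many $r_j$ are positive and infinitely many are negative.

Suppose that \eqref{eq:forb} holds. The numbers $t_j=(\gamma,r_j)/(\gamma,\alpha)$ satisfy $t_0=1$, $t_{\pm1}\ge1$ and $t_{j-1}+t_{j+1}=at_j$, so they are all positive. Hence $(\gamma,\cdot)$ takes each sign on infinitely many positive real roots. This is impossible, because imaginary roots are one-sided.
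\end{proof}

We need two groups of facts on representations over $\mathbb{C}$ of a connected acyclic quiver $H$. Write $\tau$ for the Auslander--Reiten translation, $C$ for the Coxeter transformation, $\rho(H)$ for the spectral radius of $C$, and $\langle\ ,\ \rangle$ for the Euler form.

\begin{enumerate}
\item[(R1)] The quivers mutation-equivalent to $H$ are those of the cluster-tilting objects in its cluster category. The acyclic ones arise from $H$ by mutations at sinks and sources, so they have the same value of $\rho$. Two cluster-tilting objects with a common indecomposable summand $E$ are joined by mutations at other summands. If $E$ is a module, deleting its vertex gives a quiver mutation-equivalent to the quiver of the perpendicular category $E^\perp$. See \cite{BMRRT,BMR,CK}.
\item[(R2)] If $H$ is wild, then $\rho=\rho(H)>1$, and $C$ has strictly positive eigenvectors $y^\pm$ with eigenvalues $\rho^{\pm1}$. If an indecomposable module $X$ is not preprojective (resp.\ not preinjective), then $\rho^{-k}\dv\tau^{k}X$ (resp.\ $\rho^{-k}\dv\tau^{-k}X$) tends to a positive multiple of $y^+$ (resp.\ $y^-$). If $X$ is regular, then $\langle\dv X,y^+\rangle>0$. See \cite{PT,R} and the survey \cite{Ke}.
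\end{enumerate}

The next proposition is probably known to specialists.

\begin{proposition}\label{prop:rho}
Let $H$ and $\Delta$ be connected wild acyclic quivers.
\begin{enumerate}
\item[(i)] If $\Delta$ is a subquiver of $H$, then $\rho(\Delta)\le\rho(H)$.
\item[(ii)] If $\Delta$ is the quiver of $E^\perp$ for a regular exceptional $H$-module $E$, then $\rho(\Delta)>\rho(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For a $\Delta$-module $X$, the module $\tau_\Delta X$ embeds in $\tau_HX$. Since $\tau_H$ is left exact, $\tau_\Delta^kX$ embeds in $\tau_H^kX$ for all $k\geq0$. Take $X$ regular and use (R2).

(ii) Put $e=\dv E$ and $\rho=\rho(H)$. The transformation $C$ is the product of the reflections along any complete exceptional sequence. So the eigenvalues of $s_eC$ are $1$ and the Coxeter eigenvalues of $\Delta$. For $t>\rho$, the formula for a rank one perturbation gives
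\[
\frac{\det(t-s_eC)}{\det(t-C)}=1+\sum_{k\ge1}(e,C^ke)\,t^{-k}.
\]
By (R2), $\rho^{-k}(e,C^ke)$ tends to a positive multiple of $(e,y^+)=(1-\rho)\langle e,y^+\rangle<0$. Hence the right side tends to $-\infty$ as $t$ decreases to $\rho$. It tends to $1$ as $t\to\infty$, so it vanishes at some $t>\rho$.
\end{proof}

Let $\Delta$ be an acyclic quiver with vertex set $I$. A \emph{round} is a sequence of mutations, each at a source, that uses every vertex once. For $p\in I$, let $\sigma_p:\ZZ^I\to\ZZ^I$ replace the coordinate $d_p$ by $-d_p+\sum_j|b_{pj}|[d_j]_+$. Let $\sigma$ be the composite of the $\sigma_p$ in the order of a round.

\begin{proposition}\label{prop:sigma}
Let $\Delta$ be connected and not Dynkin, and let $d\in\ZZ^I$. For large $t$ the coordinates of $\sigma^td$ are non-negative. They are positive for large $t$ if the sequence $(\sigma^td)_{t\ge0}$ is unbounded. This is the case if $\Delta$ is wild and $d\ne0$.
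\end{proposition}

\begin{proof}
We use the decorated representations of \cite{MRZ}. Take a representation $M$ of dimension $[d]_+$, outside a suitable countable union of proper closed subsets, and spaces $V_p$ of dimension $[-d_p]_+$. At a source $p$, the map $\varphi:M_p\to\bigoplus_{p\to j}M_j$ has maximal rank. Reflection at $p$ replaces $(M_p,V_p)$ by $(\operatorname{coker}\varphi\oplus V_p,\ \ker\varphi)$. The result is a general pair of the same kind for $\sigma_pd$, so the process can be repeated.

Reflection is additive. It turns the simple module at $p$ into a decoration, it turns a decoration at $p$ into a simple projective module, and on the other indecomposable modules it is the usual reflection functor. Thus every preinjective summand eventually becomes a decoration and then a preprojective module. Consequently, for some $t_0$ and all $t\geq0$, we have $\sigma^{t_0+t}d=\dv\tau^{-t}M'$, where $M'$ has only preprojective and regular summands. If $d\ne0$, then $M'\ne0$. In the wild case we conclude by (R2). In the Euclidean case the regular summands are periodic, while every coordinate of a preprojective summand tends to infinity.
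\end{proof}

Now let $Q$ be a quiver on $n$ vertices with a totally admissible companion $A$, and let $L=\ZZ^n$ with the form $A$. A \emph{frame} is a quiver together with a basis $(\beta_i)$ of $L$, obtained from $Q$ and the standard basis by mutations \eqref{eq:mut} and sign changes. We identify a set $I$ of vertices with the subquiver on it, and write $\beta_I=\{\beta_i:i\in I\}$.

If $\beta_I$ is a simple system, then $I$ is acyclic by admissibility. Conversely, if $I$ is mutation-acyclic, then by Theorem~\ref{th:seven} mutations and sign changes in $I$ turn $\beta_I$ into a simple system $P$. The elements of $\beta_I$ are real roots of $P$, and their reflections generate $W_P$. We put $\Phi(I)=\Phi(P)$. By Proposition~\ref{prop:roots}(i), this set does not depend on the choices, and $\Phi(J)\subseteq\Phi(I)$ for $J\subseteq I$. We will use the following observation.

\begin{enumerate}
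\item[(E)] Let $\beta_I$ be a Euclidean simple system, and let $v\notin I$ be adjacent to $I$ with $(\beta_v,\delta)=0$. If $I\cup\{v\}$ is mutation-acyclic, then it is mutation-equivalent to a Euclidean quiver with null root $\pm\delta$.
\end{enumerate}
Indeed, $\Phi(I\cup\{v\})$ is connected and has the root $\delta$ in its radical.

Suppose that $P=\beta_I$ is a simple system. A \emph{forward rotation} is the mutation at a source $p$ of $I$ that reflects the $\beta_i$ with $i\to p$. A \emph{backward rotation} is the mutation at a sink $p$ of $I$ that reflects the $\beta_i$ with $p\to i$. Rotations do not change $P$.

\begin{proposition}\label{prop:dich}
Let $P=\beta_I$ be a connected simple system in a frame, and let $v\notin I$. Assume that $P$ is wild, or that $P$ is Euclidean and $(\beta_v,\delta)\ne0$.
\begin{enumerate}
\item[(a)] If $\beta_v$ is one-sided, then rotations, and possibly a sign change at $v$, make $P\cup\{\beta_v\}$ a simple system.
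\item[(b)] Otherwise $P$ is wild and, for one choice of the sign of $\beta_v$, the following holds in every frame reached by rotations: $(\beta_v,\beta_p)=b_{vp}$ for all $p\in I$; this number is $\ge0$ at sources and $\le0$ at sinks of $I$; and rotation at $p$ replaces $\beta_v$ by $s_{\beta_p}\beta_v$. For any fundamental $\gamma$, the number $-(\beta_v,\gamma)$ tends to $-\infty$ under forward rounds and to $+\infty$ under backward rounds.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $v$ is adjacent to $I$. Call a frame \emph{pure} if $(\beta_v,\beta_p)=b_{vp}$ for all $p\in I$. We first find a pure frame.

Perform forward rounds. Let $f_t(p)$ and $r_t(p)$ be the values of $b_{vp}$ and $(\beta_v,\beta_p)$ just before $p$ is mutated in round $t$. The mutation rule gives $f_{t+1}=\sigma f_t$. By Proposition~\ref{prop:sigma}, $f_t\ge0$ for large $t$. From then on, rotation at $p$ acts on $\beta_v$ as $s_{\beta_p}$, so $f_t$ and $r_t$ satisfy the same linear recursion. These sequences are unbounded. For wild $P$ this is part of Proposition~\ref{prop:sigma}. For Euclidean $P$, some power of the Coxeter element adds a nonzero multiple of $\delta$ to some simple root, and $(\beta_v,\delta)\ne0$.

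Since $|r_t(p)|=f_t(p)$, the sequences $(f_t\pm r_t)/2$ are non-negative solutions of this recursion with disjoint supports. In particular they are $\sigma$-orbits. One of them is unbounded, hence eventually positive, and so the other vanishes. After a sign change at $v$ we have $r_t=f_t$ for large $t$. At the start of round $t$ we have $b_{vp}=f_t(p)-\sum_{j\to p}b_{jp}f_t(j)$, and the same formula expresses $(\beta_v,\beta_p)$ through $r_t$. So this frame is pure.

In a pure frame, a rotation at a source with $b_{vp}\ge0$, or at a sink with $b_{vp}\le0$, acts as $s_{\beta_p}$ and preserves purity. Suppose that no other kind of source or sink is ever met. Each nontrivial forward step removes one element from the set of positive real roots $\alpha$ with $(\beta_v,\alpha)>0$ and reflects the others. There are infinitely many such steps, so $\beta_v$ is not $P$-negative. The backward steps show the same for $-\beta_v$. Hence $\beta_v$ is not one-sided, and $P$ is wild. A fundamental $\gamma$ then has $(\gamma,\beta_p)<0$ for some $p$. The limits in (b) follow from Proposition~\ref{prop:sigma}, applied in both directions.

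In the remaining case we reach a pure frame with a source $u$ such that $b_{vu}<0$, or with a sink $u$ such that $b_{vu}>0$. Reversing all arrows and the sign of $\beta_v$ if necessary, we assume the former. We will reach the conclusion of (a), which completes the proof. We maintain the condition
\begin{equation}\label{eq:F}
(\beta_v,\beta_p)>0\ \Longrightarrow\ v\to p\qquad(p\in I).
\end{equation}

Call $p\in I$ positive or negative according to the sign of $(\beta_v,\beta_p)$. There is no directed path in $I$ from a negative vertex to a positive one. Indeed, a shortest such path forms with $v$ a cycle with exactly one positive edge. This cycle must be oriented, contrary to \eqref{eq:F}.

Therefore, if there is a positive vertex, there is one, $p$, none of whose predecessors is adjacent to $v$. Rotate forward at these predecessors, which changes neither $\beta_v$ nor the arrows between $v$ and $I$. Now $p$ is a source. If $p\to j$ in $I$, admissibility on $\{v,p,j\}$ gives $(\beta_v,\beta_j)=b_{vj}$. Rotation at $p$ adds $b_{vp}b_{pj}$ to both of these numbers and makes $p$ negative. So \eqref{eq:F} persists.

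This process never mutates a negative vertex, so $u$ stays a negative source and is never mutated. An infinite sequence of mutations at sources of a connected quiver uses every vertex. Hence the process stops, and then no vertex is positive.
\end{proof}

\section{Proofs of main results}\label{sec:proof}

We begin by showing that large minimal quivers are not detected by Theorem~\ref{th:seven}. Throughout, $n$ is the number of vertices of $Q$.

\begin{lemma}\label{lem:adm}
A mutation-infinite minimal mutation-cyclic quiver $Q$ with $n\ge7$ is totally admissible.
\end{lemma}

\begin{proof}
A minimal quiver is connected. By \cite{W}, the class of $Q$ therefore contains a fork. In a fork any two vertices are adjacent, and there is a vertex $r$ such that every path $i\to r\to j$ lies in an oriented triangle and there are no other oriented triangles. Making exactly the edges $i\to r$ positive gives an admissible companion. So it suffices to prove the following: if $A$ is admissible for a quiver $Q$ in the class, then the companion $A'=\mu_k(A)$ of $Q'=\mu_k(Q)$ is admissible.

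Call a cycle \emph{correct} if it satisfies the parity condition, and suppose that a cycle $Z$ of $Q'$ is not correct. By minimality and Theorem~\ref{th:seven}, $A'$ is admissible on every proper subquiver containing $k$. Hence $Z\cup\{k\}$ contains all vertices, and $Z$ has length at least six.

Call a vertex of $Z$ a \emph{transit} if it is neither a source nor a sink of $Z$. A \emph{flip} is a mutation at a vertex of $Z$ which is not a transit. A \emph{contraction} is a mutation at a transit, followed by its deletion. Both operations turn $Z$ into a cycle that is again not correct. Of two consecutive vertices of $Z$, one can be contracted after at most one flip at the other. In what follows, ``neighbor'' means a vertex adjacent to $k$.

\case{Case 1} \emph{Either $k\in Z$, or any two neighbors are adjacent.} Then $Z$ has two consecutive vertices which are different from $k$ and are not neighbors. They have degree two in both $Q$ and $Q'$. Let $\nu$ be the contraction of one of them, preceded by a flip at the other if needed. The companion $\nu(A)$ is admissible, because each cycle of $\nu(Q)$ comes from a cycle of $Q$. The quiver $\nu(Q)$ is mutation-acyclic, and $\nu$ commutes with $\mu_k$. By Theorem~\ref{th:seven}, $\nu(A')$ is admissible, which is a contradiction.

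\case{Case 2} \emph{We have $k\notin Z$, and there are two non-adjacent neighbors $p,p'$.} The cycles through $k$, which we call \emph{sectors}, are formed by the arcs of $Z$ between consecutive neighbors. They are all correct. The number of positive edges of $Z$ is congruent modulo $2$ to the sum of the corresponding numbers for the sectors.

Consider a flip or contraction at $j$ after which there are still two non-adjacent neighbors. Each new sector, together with $j$, spans a proper subquiver containing $k$. So the new sectors are correct by Theorem~\ref{th:seven}. Thus such a flip reproduces the present situation. Such a contraction is impossible: the smaller quiver has an admissible companion, so the correctness of the sectors would force that of the contracted cycle. It remains to find such a contraction.

Flipping $p$ if necessary, we may assume that $Z$ has a transit $j$. If two consecutive vertices of $Z$ are not neighbors, we contract one of them. So assume that this does not happen. Contraction at $j$ affects only the edges from $k$ to $j$ and to at most one vertex $j'$ next to $j$. The other vertices of $Z$ form a path with at least four vertices. This path contains two non-adjacent neighbors, unless it has exactly four vertices and its neighbors are the two middle ones. In that case $j$ and $j'$ are neighbors. So we may label $Z$ cyclically by $1,\dots,6$ in such a way that the neighbors are $1,2,4,5$.

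If $3$ or $6$ is a transit, we contract it. Otherwise $Z$ and the two sectors of length four are non-oriented. Since $Z$ is not correct, exactly one of the two triangular sectors is oriented. We may assume that $\{k,1,2\}$ is non-oriented and that $1\to2$. By flips at $3$ and $6$ we arrange $6\to1\to2\to3$. Now $1\to k$ or $k\to2$. In the first case, contraction at $1$ keeps the neighbors $2$ and $4$. In the second, contraction at $2$ keeps the neighbors $1$ and $5$.
\end{proof}

Let $Q$ be totally admissible. Let $\Delta$ be a connected acyclic non-Dynkin subquiver, with vertex set $I$, of some quiver in its class. A \emph{$\Delta$-frame} is a frame in which $\beta_I$ is a simple system and the quiver on $I$ arises from $\Delta$ by mutations at sinks and sources. We call $\Delta$ \emph{good} if, in every $\Delta$-frame, every $\beta_v$ with $v\notin I$ is one-sided for $\beta_I$. The next lemma is the main step: a good subquiver can be enlarged until a forbidden triple appears.

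\begin{lemma}\label{lem:grow}
Let $Q$ be connected, totally admissible and mutation-cyclic, and let $\Delta$ be good. Then some frame has a mutation-acyclic subquiver $J$, distinct vertices $v,w\notin J$ and an imaginary root $\gamma\in\Phi(J)$ such that $(\gamma,\beta_w,\beta_v)$ is forbidden. If $\Delta$ is wild and $n\ge6$, we can take $|J|\le n-3$.
\end{lemma}

\begin{proof}
We may assume that $\Delta$ cannot be enlarged, in any $\Delta$-frame, to a good subquiver with one more vertex. Then $|I|\le n-2$, since otherwise Proposition~\ref{prop:dich}(a) would make $Q$ acyclic. Choose connected subsets
\[
I_0\subset I_1\subset\dots\subset I_m=I,
\]
growing by one vertex at a time, such that $I_0$ is Euclidean or is a multiple arrow. Fix the coefficients of a fundamental vector $\gamma_k$ with support $I_k$ for each $k$. In a $\Delta$-frame put $P=\beta_I$ and
\[
h(\beta)=(h_0(\beta),\dots,h_m(\beta)),\qquad h_k(\beta)=-(\beta,\gamma_k).
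\]
We order these vectors lexicographically. If $\beta$ is $P$-negative, then $h(\beta)\in\NN^{m+1}$, and $h_k(\beta)=0$ exactly when $\beta$ is orthogonal to $\beta_{I_k}$.

Among all $\Delta$-frames and all $w\notin I$ with $h(\beta_w)>0$, choose those for which $h(\beta_w)$ is least. By Proposition~\ref{prop:dich}(a) and \eqref{eq:neg}, we may assume that $P'=P\cup\{\beta_w\}$ is a simple system. Its quiver $\Delta'$ is connected and wild, and it is not good. So in some $\Delta'$-frame a vector $\beta_v$ is not one-sided for $P'$. Note that every $\Delta'$-frame is a $\Delta$-frame with the same value of $h(\beta_w)$.

By Proposition~\ref{prop:dich}(b), applied to $P'$ and $\gamma_0$, we can rotate to a frame in which one more forward rotation, at a vertex $p$, takes $\beta_v$ to a vector $\beta'$ with
\[
h(\beta_v)>0\ge h(\beta').
\]
Both vectors are one-sided for $P$. If $h(\beta')=0$, then $\beta'$ is orthogonal to $P$ and hence one-sided for $P'$, which it is not. So $\beta_v$ and $-\beta'$ are $P$-negative, while $\beta'$ is not. Therefore $p=w$, and $-\beta'=a\beta_w-\beta_v$ with $a=(\beta_v,\beta_w)$. By the choice of $w$,
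\[
h(\beta_v)\ge h(\beta_w),\qquad h(-\beta')\ge h(\beta_w),\qquad h(\beta_v)+h(-\beta')=a\,h(\beta_w).
\]
Let $\ell$ be the first index with $h_\ell(\beta_w)>0$. The earlier coordinates of $h(\beta_v)$ and $h(-\beta')$ are non-negative with sum zero, so they vanish. Comparing the coordinates with index $\ell$, we find that $(\gamma_\ell,\beta_w,\beta_v)$ is forbidden. This proves the first assertion with $J=I_\ell$.

For the second assertion we may assume that $\ell=m$ and $|I|=n-2\ge4$. Since $I$ is wild, $m\ge1$. Write $I=I'\cup\{t\}$ with $I'=I_{m-1}$. The vectors $\beta_v,\beta_w$ are orthogonal to $\beta_{I'}$. Hence mutations in $I'$ do not change them, and $(\gamma,\beta_w,\beta_v)$ is forbidden for every $\gamma\in\ZZ\beta_I\setminus\ZZ\beta_{I'}$.

It suffices to find, after mutations in $I'$, a proper subset $J'\subset I'$ and an imaginary root $\gamma'\in\Phi(J')$ with $(\gamma',\beta_t)\ne0$. Then we take $J=J'\cup\{t\}$ and $\gamma=s_{\beta_t}\gamma'$. If $I'$ is Euclidean, then $(\delta,\beta_t)\neq0$. By \cite{FZ}, mutations in $I'$ produce a double arrow $J'$, and we take $\gamma'=\delta$. If $I'$ is wild, then $I_0\ne I'$. By Proposition~\ref{prop:sigma}, rotations of $I'$ make $t$ adjacent to $I_0$. Since $\beta_t$ stays one-sided for $\beta_{I'}$, we may take $J'=I_0$ and $\gamma'=\gamma_0$.
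\end{proof}

Good subquivers can be found by minimizing the spectral radius. Suppose that connected wild acyclic subquivers occur in the class of $Q$. Among them, call $\Delta$ \emph{extremal} if $\rho(\Delta)$ is least and, subject to this, $\Delta$ has the fewest vertices. Such a $\Delta$ exists, because there are only finitely many monic integer polynomials of bounded degree with bounded roots.

\begin{lemma}\label{lem:start}
Let $Q$ be minimal mutation-cyclic and totally admissible, and let $\Delta$ be extremal. Then $\Delta$ has no proper connected wild subquiver. Moreover, $\Delta$ is good or has $n-1$ vertices.
\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{prop:rho}(i). Suppose that $|I|\le n-2$ and that, in some $\Delta$-frame, $\beta_v$ is not one-sided for $P=\beta_I$. The subquiver $I\cup\{v\}$ is mutation-equivalent to a connected wild acyclic quiver $H$. In the cluster category of $H$, the vertex $v$ corresponds to a summand $E$ of a cluster-tilting object.

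Suppose that $E$ is not regular. Then it is a summand of a $\tau$-shift of the path algebra. By (R1), mutations in $I$ and sign changes turn $\beta_{I\cup\{v\}}$ into a simple system. They replace $P$ by a simple system with the same roots and the same Weyl group, and they replace $\beta_v$ by an element of $\pm W_P\beta_v$. So for each imaginary $\gamma\in\Phi(P)$, the numbers $(u\beta_v,\gamma)$, $u\in W_P$, do not take both signs. This contradicts Proposition~\ref{prop:dich}(b).

Thus $E$ is regular. Now (R1) and Proposition~\ref{prop:rho}(ii) give $\rho(H)<\rho(\Delta)$, contrary to the choice of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
The condition is necessary by Theorem~\ref{th:seven}. Conversely, suppose that it holds for a mutation-cyclic quiver $Q$, with real roots of a simple system $\Pi$. The condition passes to mutations and to subquivers, so we may assume that $Q$ is minimal.

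Let $n=3$. Then all quivers in the class are oriented triangles. Choose a frame of positive roots with least total height. It has a positive edge $\{i,j\}$, and we may assume that $\beta_i$ is not higher than $\beta_j$. One of the two mutations at $i$ changes only $\beta_j$, replacing it by $\beta_j-a_{ij}\beta_i$. This lowers the absolute value of its height: the claim is clear if $a_{ij}=1$, and it follows from Proposition~\ref{prop:roots}(ii) otherwise. This is a contradiction.

Let $n\ge4$. By Lemma~\ref{lem:grow} and Proposition~\ref{prop:roots}(i),(iii), it suffices to find a good subquiver. By \cite{FZ}, a multiple arrow occurs in the class. If no Euclidean subquiver occurs, then an extremal subquiver exists, has two vertices and is good, by Lemma~\ref{lem:start}.

Otherwise let $\Delta$ be a Euclidean subquiver in the class with the largest number of vertices. If it is not good, then some $\Delta$-frame has a vertex $v\notin I$ adjacent to $I$ with $(\beta_v,\delta)=0$. Applying an element of $\pm W_\Pi$, we may assume that $\delta$ is fundamental for $\Pi$. Its support $\Pi_0$ is then a Euclidean component of $\{\alpha\in\Pi:(\alpha,\delta)=0\}$. Each root orthogonal to $\delta$ is supported on one component of this set. As $I\cup\{v\}$ is connected, $\beta_{I\cup\{v\}}$ lies in $\ZZ\Pi_0$. So every quiver in the class of $I\cup\{v\}$ has an admissible positive semidefinite companion of corank one. By \cite{S2}, a connected quiver with this property is mutation-equivalent to a Euclidean quiver. This contradicts the choice of $\Delta$.
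\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
Choose $x\in L\otimes\mathbb{R}$ with $(x,x)<0$ which is orthogonal to no nonzero vector of $L$. Since $x^\perp$ is positive definite, only finitely many $\alpha\in L$ of norm $2$ have $|(\alpha,x)|$ below a given bound. Consider the bases obtained from the standard one by sign changes and by reflecting one basis vector in another. Choose one, $\Pi$, with all $(\alpha,x)>0$ and with $\sum_{\alpha\in\Pi}(\alpha,x)$ least.

Suppose that distinct $\alpha,\alpha'\in\Pi$ have $a=(\alpha,\alpha')>0$, and let $h=(\alpha,x)\le h'=(\alpha',x)$. The vector $h'\alpha-h\alpha'$ lies in $x^\perp$, so $ahh'<h^2+h'^2\le2h'^2$. Thus $|h'-ah|<h'$, and replacing $\alpha'$ by $\pm s_\alpha\alpha'$ lowers the sum. Hence $\Pi$ is a simple system. The standard basis consists of real roots of $\Pi$, so Theorem~\ref{th:converse} applies.
\end{proof}

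We now turn to the classification.

\begin{lemma}\label{lem:inf}
A mutation-infinite minimal mutation-cyclic quiver $Q$ with $n\ge7$ is mutation-equivalent to $D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:adm}, $Q$ is totally admissible. Minimality and Proposition~\ref{prop:roots} give:
\begin{enumerate}
\item[($*$)] If $|J|\le n-3$, the root $\gamma\in\Phi(J)$ is imaginary, and $v,w\notin J$ are distinct, then $(\gamma,\beta_w,\beta_v)$ is not forbidden.
\end{enumerate}
An arrow of multiplicity at least three occurs in the class, so there is an extremal subquiver $\Delta$. By ($*$) and Lemma~\ref{lem:grow}, it is not good. By Lemma~\ref{lem:start}, its graph is a symmetric hyperbolic diagram with $n-1\ge6$ vertices. These diagrams are classified; see \cite{C+}. Each consists of a Euclidean diagram $I$ and a leaf $w$, attached by a single edge to a vertex $e\in I$. Either the coefficient $\delta_e$ of the null root is $1$, or the diagram is the star with five leaves.

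Let $v$ be the vertex outside $\Delta$. Since $Q$ is mutation-cyclic, $\beta_v$ is not one-sided for $\Delta$, and Proposition~\ref{prop:dich}(b) applies. Put $h(\beta)=-(\beta,\delta)$, so that $h(\beta_w)=\delta_e$. Under forward rotations of $\Delta$, the number $h(\beta_v)$ runs from $+\infty$ to $-\infty$, and it changes only at $w$.

This number is never zero. Suppose that it is. Then $v$ is adjacent to $I$, since otherwise $\beta_v$ would be one-sided. By (E), mutations make $I\cup\{v\}$ Euclidean with null root $\pm\delta$. They do not change $(\beta_w,\delta)\ne0$, so Proposition~\ref{prop:dich}(a) makes $Q$ acyclic, which is a contradiction.

\case{Case 1} \emph{$\delta_e=1$.} Consider the frame just before the rotation at $w$ that changes the sign of $h(\beta_v)$. In it $h(\beta_v)\ge1$ and $h(\beta_v)-(\beta_v,\beta_w)\le-1$. So $(\delta,\beta_w,\beta_v)$ is forbidden.

The Euclidean quiver $I$ has a tube of rank at least two. The dimension vectors of its simple regular modules add up to $\delta$, so one of them, $R$, vanishes at $e$. Identify the present quiver on $I$ with that of the shifted projective modules. The exceptional module $R$ is compatible with the summand at $e$. By (R1), mutations in $I\setminus\{e\}$ lead to a cluster-tilting object containing $R$. Let $J\subset I$ be the set of the other vertices. Since $R^\perp$ contains the homogeneous tubes, $\Phi(J)$ contains an imaginary root, which must be a multiple of $\delta$. These mutations change neither $\beta_w$ nor the products of $\beta_v$ with $\delta$ and $\beta_w$. As $|J|=n-3$, this contradicts ($*$).

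\case{Case 2} \emph{$\Delta$ is the star with center $0$ and leaves $1,\dots,5$.} Here any leaf can serve as $w$. We first note:
\begin{enumerate}
\item[($**$)] In no frame does a basis vector have product $\pm1$ with the null root of a Euclidean subquiver.
\end{enumerate}
Otherwise we could mutate that subquiver to produce a double arrow with the same null root. By Proposition~\ref{prop:dich}(a), the class would contain a double arrow with one leaf attached by a single arrow. This quiver has the same spectral radius $(3+\sqrt5)/2$ as the star and has fewer vertices, contrary to the choice of $\Delta$.

Take $w=5$, so that $\delta=2\beta_0+\beta_1+\dots+\beta_4$ and $h(\beta_5)=2$. Rotate to the frame in which all leaves are sources of $\Delta$ and rotation at $5$ changes the sign of $h(\beta_v)$. Put $d_i=b_{vi}\ge0$ for the leaves and $d_0=b_{0v}$. We may assume $d_1\ge d_2\ge d_3\ge d_4$. The absolute values of $h(\beta_v)$ before and after that rotation are
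\[
x=2d_0-d_1-d_2-d_3-d_4,\qquad x'=2d_5-x .
\]
By ($**$), both are at least $2$. Rotating at all five leaves, reversing all arrows and changing the sign of $\beta_v$ interchanges $x$ and $x'$. So we may assume $x\le x'$. We will find that $x=x'$, so that this reversal is in fact never needed.

Rotate at $1$ and $2$. Then $b_{0v}=c$, where $c=d_0-d_1-d_2$ satisfies
\begin{equation}\label{eq:star}
2c=x-(d_1+d_2-d_3-d_4)\le x\le x' .
\end{equation}
Next mutate at $0$, reflecting the $\beta_i$ with $0\to i$. Now $J=\{1,2,3,4\}$ is a Euclidean $4$-cycle with null root $\delta$. The arrows between $5$ and $J$ are $5\to1$ and $5\to2$. We still have $h(\beta_5)=2$ and $h(\beta_v)=x$, while
\[
a:=(\beta_v,\beta_5)=b_{v5}=d_5-[c]_+ .
\]
Put $y=2a-x=x'-2[c]_+$. Then $y\ge0$ by \eqref{eq:star}. If $y\ge2$, the triple $(\delta,\beta_5,\beta_v)$ is forbidden, contrary to ($*$). Mutation at $5$, reflecting $\beta_v$, leaves $J$ unchanged and gives $h(\beta_v)=-y$. So $y\ne1$ by ($**$), and therefore $y=0$.

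By \eqref{eq:star}, it follows that $x=x'=d_5=2c$ and $d_1=d_2=d_3=d_4$. Thus $2d_0=d_1+\dots+d_5$. If we take $w=1$ instead, in the same initial frame, the two numbers $x,x'$ are both equal to $d_1$, which is therefore nonzero. The argument above then gives $d_2=d_5$. Hence $d_1=\dots=d_5=2c$ and $d_0=5c$.

After the mutation at $5$ we have $h(\beta_v)=0$ and $b_{1v}=b_{2v}=c$, while $b_{12}=0$. By (E), the form is positive semidefinite on $J\cup\{v\}$. Its determinant on $\{1,2,v\}$ is $8-4c^2$, so $c=1$. Thus the initial frame has the quiver $D$.
\end{proof}

\begin{lemma}\label{lem:D}
The quiver $D$ is minimal mutation-cyclic.
\end{lemma}

\begin{proof}
We use the planar description of del Pezzo quivers; the polygon below is the one familiar from mutations of Fano polygons \cite{KNP}. Define a linear map $u:L=\ZZ^7\to\ZZ^2$ by
\[
u(\beta_1)=\dots=u(\beta_5)=(1,0),\qquad u(\beta_0)=(0,1),\qquad u(\beta_v)=(-5,-2).
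\]
Writing $u_i=u(\beta_i)$, we have $b_{ij}=\det(u_i,u_j)$. Order the basis by the arguments $\theta_i\in[0,2\pi)$ of the $u_i$. Let $\chi$ be the bilinear form whose matrix $U$ is upper unitriangular, with $U_{ij}=-b_{ij}$ when $i$ precedes $j$. Then $\chi(x,y)-\chi(y,x)=-\det(u(x),u(y))$. Put $(x,y)=\chi(x,y)+\chi(y,x)$.

Call a basis \emph{ordered} if its vectors $u_i$ are nonzero and the matrix $U$ of $\chi$ is upper unitriangular in the order of their arguments. Then $A=U+U^T$ is a companion of the quiver $(\det(u_i,u_j))$, and an edge is positive exactly when $|\theta_i-\theta_j|>\pi$. This companion is admissible. Indeed, two vertices are non-adjacent only if their vectors are parallel, so all cycles have length three or four. If the vectors of a cycle lie in a closed half-plane, the cycle is non-oriented and has an even number of positive edges. Otherwise it is oriented and has exactly one.

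Now mutate an ordered basis at $k$. If $\theta_k<\pi$, reflect the $\beta_j$ with $\theta_k<\theta_j<\theta_k+\pi$. If $\theta_k\ge\pi$, reflect those with $\theta_k-\pi<\theta_j<\theta_k$. Then change the sign of $\beta_k$. The reflected vectors $\beta_j+|b_{kj}|\beta_k$ keep their order, and $k$ moves past them. The new basis is ordered, because $\chi(\beta_k,\beta_j+b_{kj}\beta_k)=0$ in the first case and $\chi(\beta_j+b_{jk}\beta_k,\beta_k)=0$ in the second. Thus $D$ is totally admissible. In the initial basis, with $\delta=2\beta_0+\beta_1+\dots+\beta_4$, we have $(\delta,\beta_5)=(\delta,\beta_v)=-2$ and $(\beta_5,\beta_v)=2$. This triple is forbidden, so $D$ is mutation-cyclic.

Let $\gamma=\beta_1+\dots+\beta_5+2\beta_0+\beta_v$ and $O=(3,1)$, and let $r=(r_i)$ be the coordinate column of $\gamma$. In the initial basis one checks directly that
\begin{equation}\label{eq:ident}
u(\gamma)=0,\qquad\chi(\gamma,x)=\det(u(x),O),\qquad 8A^{-1}=2\bigl(U^{-1}+(U^{-1})^T\bigr)-5rr^T .
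\end{equation}
These identities do not depend on the basis.

We claim that all $r_i$ stay positive under the mutations above. Suppose that they are positive in an ordered basis. The points $P_i=\sum_{j<i}r_ju_j$ run counterclockwise around a convex polygon, and the second identity gives $r_i=\det(u_i,O-P_i)$. So $O$ is an interior point of this polygon. The maximum of $\det(u_k,\ \cdot-P_k)$ on the polygon is
\[
W=\sum_j[b_{kj}]_+r_j=\sum_j[b_{jk}]_+r_j .
\]
Hence $W>r_k$. Mutation at $k$ replaces $r_k$ by $W-r_k$ and keeps the other coordinates, which proves the claim.

The third identity now gives $(A^{-1})_{kk}=(4-5r_k^2)/8<0$ for every vertex $k$ of every quiver in the class. So deleting $k$ removes one negative square from the form. The star has signature $(5,1)$. Hence $A$ has signature $(5,2)$, and every six-vertex subquiver in the class has a totally admissible companion of signature $(5,1)$. By Corollary~\ref{cor:hyp}, all these subquivers are mutation-acyclic.
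\end{proof}

\begin{lemma}\label{lem:fin}
A mutation-finite quiver with $n\ge7$ is minimal mutation-cyclic if and only if it is mutation-equivalent to $E_6^{(1,1)}$, $E_7^{(1,1)}$ or $E_8^{(1,1)}$.
\end{lemma}

\begin{proof}
By \cite{FeST}, a connected mutation-finite quiver with $n\ge3$ comes from a triangulated surface or belongs to one of eleven exceptional classes. These are the six Dynkin and Euclidean classes of type $E$, the three elliptic classes, $X_6$ and $X_7$. The last five are mutation-cyclic, because a connected mutation-finite acyclic quiver with $n\ge3$ is Dynkin or Euclidean \cite{BR}. The quiver $X_7$ contains $X_6$, so it is not minimal.

Consider a surface of genus $g$ with $b$ boundary components and $p$ punctures. Its quivers are mutation-acyclic exactly when it is a disc with $p\le2$ or an unpunctured annulus, and cutting along an arc corresponds to deleting a vertex \cite{FoST}. Suppose that its quivers are minimal mutation-cyclic. Each boundary component has just one marked point, since otherwise we could cut off a triangle without changing $(g,b,p)$. So $n=6g+4b+3p-6\ge7$.

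If $g\ge1$, then $g\ge2$ or $b+p\ge2$, and a suitable cut leaves a surface of positive genus. If $g=0$, then $b+p\ge5$, or $b+p=4$ and $b\ge1$. Cut along an arc joining two different punctures or boundary components, choosing two punctures if possible. The new surface has $b+p\ge4$, or it has $b+p=3$ and $b\ge2$. In each case the smaller quiver is mutation-cyclic, which is a contradiction.

Conversely, the quivers in an elliptic class are those of the cluster-tilting objects for a tubular weighted projective line \cite{BG}. Deleting the vertex of a summand $E$ gives the quiver of a cluster-tilting object for $E^\perp$; see \cite{FG}. After a derived autoequivalence, $E$ is a vector bundle, and then $E^\perp$ is the module category of a hereditary algebra by a theorem of H\"ubner and Lenzing; see \cite{M}. So the smaller quiver is mutation-acyclic.
\end{proof}

Theorem~\ref{th:main} now follows from Lemmas~\ref{lem:inf}, \ref{lem:D} and \ref{lem:fin}. For Corollary~\ref{cor:ten}, let $Q$ be mutation-cyclic, and choose a mutation-cyclic subquiver with the fewest vertices among all quivers in its class. Mutations of this subquiver extend to the ambient quiver, so it is minimal, and it has at most ten vertices. The opposite implication is \cite[Corollary 5.3]{BMR}. The quiver $E_8^{(1,1)}$ shows that the bound is optimal.

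\begin{thebibliography}{BMRRT}

\bibitem[AHJL]{AHJL} K. T. K. Armstrong-Williams, E. Hirst, B. Jackson and K.-H. Lee, \emph{Mutation-acyclicity in rank four is decidable but not semialgebraic}, arXiv:2610.36179.

\bibitem[BG]{BG} M. Barot and C. Geiss, \emph{Tubular cluster algebras I: categorification}, Math. Z. 271 (2012).

\bibitem[BGZ]{BGZ} M. Barot, C. Geiss and A. Zelevinsky, \emph{Cluster algebras of finite type and positive symmetrizable matrices}, J. London Math. Soc. 73 (2006).

\bibitem[BBH]{BBH} A. Beineke, T. Br\"ustle and L. Hille, \emph{Cluster-cyclic quivers with three vertices and the Markov equation}, Algebr. Represent. Theory 14 (2011).

\bibitem[BMRRT]{BMRRT} A. B. Buan, R. Marsh, M. Reineke, I. Reiten and G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006).

\bibitem[BMR]{BMR} A. B. Buan, R. Marsh and I. Reiten, \emph{Cluster mutation via quiver representations}, Comment. Math. Helv. 83 (2008).

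\bibitem[BR]{BR} A. B. Buan and I. Reiten, \emph{Acyclic quivers of finite mutation type}, Int. Math. Res. Not. (2006).

\bibitem[CK]{CK} P. Caldero and B. Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem[C+]{C+} L. Carbone, S. Chung, L. Cobbs, R. McRae, D. Nandi, Y. Naqvi and D. Penta, \emph{Classification of hyperbolic Dynkin diagrams, root lengths and Weyl group orbits}, J. Phys. A 43 (2010).

\bibitem[FLST]{FLST} A. Felikson, J. W. Lawson, M. Shapiro and P. Tumarkin, \emph{Cluster algebras from surfaces and extended affine Weyl groups}, arXiv:2008.00480.

\bibitem[FeST]{FeST} A. Felikson, M. Shapiro and P. Tumarkin, \emph{Skew-symmetric cluster algebras of finite mutation type}, J. Eur. Math. Soc. 14 (2012).

\bibitem[FT]{FT} A. Felikson and P. Tumarkin, \emph{Acyclic cluster algebras, reflection groups, and curves on a punctured disc}, Adv. Math. 340 (2018).

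\bibitem[FoST]{FoST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008).

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. 154 (2003).

\bibitem[FG]{FG} C. Fu and S. Geng, \emph{On cluster-tilting graphs for hereditary categories}, arXiv:1811.04735.

\bibitem[K]{K} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KN]{KN} B. V. Karpov and D. Yu. Nogin, \emph{Three-block exceptional collections over del Pezzo surfaces}, Izv. Math. 62 (1998).

\bibitem[KNP]{KNP} A. Kasprzyk, B. Nill and T. Prince, \emph{Minimality and mutation-equivalence of polygons}, Forum Math. Sigma 5 (2017).

\bibitem[Ke]{Ke} O. Kerner, \emph{Representations of wild quivers}, in: Representation theory of algebras and related topics, CMS Conf. Proc. 19, 1996.

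\bibitem[LM]{LM} J. W. Lawson and M. R. Mills, \emph{Properties of minimal mutation-infinite quivers}, arXiv:1610.08333.

\bibitem[MRZ]{MRZ} R. Marsh, M. Reineke and A. Zelevinsky, \emph{Generalized associahedra via quiver representations}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem[M]{M} H. Meltzer, \emph{Exceptional vector bundles, tilting sheaves and tilting complexes for weighted projective lines}, Mem. Amer. Math. Soc. 171 (2004).

\bibitem[N]{N} S. Neville, \emph{Mutation-acyclic quivers are totally proper}, arXiv:2409.17832.

\bibitem[PT]{PT} J. A. de la Pe\~na and M. Takane, \emph{Spectral properties of Coxeter transformations and applications}, Arch. Math. 55 (1990).

\bibitem[R]{R} C. M. Ringel, \emph{The spectral radius of the Coxeter transformations for a generalized Cartan matrix}, Math. Ann. 300 (1994).

\bibitem[S1]{S1} A. I. Seven, \emph{Cluster algebras and symmetric matrices}, Proc. Amer. Math. Soc. 143 (2015); arXiv:1201.4270.

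\bibitem[S2]{S2} A. I. Seven, \emph{Cluster algebras and semipositive symmetrizable matrices}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem[ST]{ST} D. Speyer and H. Thomas, \emph{Acyclic cluster algebras revisited}, in: Algebras, quivers and representations, Abel Symp. 8, Springer, 2013.

\bibitem[W]{W} M. Warkentin, \emph{Exchange graphs via quiver mutation}, Dissertation, Technische Universit\"at Chemnitz, 2014.

\end{thebibliography}

\end{document}
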